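# Dispersive destabilization of all nonuniform travelling waves in a fiber Bragg grating ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small material dispersion $\varepsilon$ is known to destabilize one branch of continuous waves of the nonlinear coupled mode equations (NLCME). Which branch is affected depends on the sign of $\varepsilon$. We prove that neither sign protects a nonuniform state. Every standing or travelling wave of nonconstant intensity on a ring, whatever its amplitude and speed, has infinitely many bands of unstable short perturbations for each sign of $\varepsilon$. We also prove that the instability is nonlinear. If the wave is linearly stable for the NLCME, a perturbation of size $|\varepsilon|^M$, with $M$ arbitrary, reaches order one at wavenumbers $\sim|\varepsilon|^{-1/2}$ in a time $(M/\gamma_d)\log(1/|\varepsilon|)+O(1)$, where $\gamma_d>0$ is a Floquet exponent independent of $\varepsilon$. Nonuniform waves that are stable for the NLCME are shown to exist.

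## I. Introduction

**The standard envelope description of light in a Bragg grating omits the dispersion of the material. For states of uniform intensity this omission can hide an instability, but a suitable sign of the dispersion removes it. This paper shows that uniform states are exceptional in this respect. On a ring, any periodic modulation of the intensity acts as a parametric amplifier for short waves, and it does so for both signs of the dispersion. The amplified waves reach finite size while the dispersionless equations predict that nothing happens.**

In a fiber Bragg grating two counterpropagating wavetrains are coupled by distributed reflection and by the Kerr effect [1]. On a ring, and in the scaling of Martel [2], their envelopes satisfy

$$A^\pm_t=\pm A^\pm_x+i\varepsilon A^\pm_{xx}+i\kappa A^\mp+iA^\pm(\sigma|A^\pm|^2+|A^\mp|^2),\qquad A^\pm(x+1,t)=A^\pm(x,t).\tag{1}$$

Here $\kappa>0$ measures the grating and $|\varepsilon|\ll1$ the dispersion. As in [2], we call (1) the NLCMEd, and we call the case $\varepsilon=0$ the NLCME. The Kerr value of $\sigma$ is $\frac12$, and we allow

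$$0<\sigma<\sqrt2,\qquad \sigma\ne\tfrac13 .\tag{2}$$

The NLCME have been justified on bounded intervals of the scaled time [3], and de Sterke [4] studied the stability of their continuous waves (CW). By a multiple scales calculation, Martel [2] found that perturbations with wavenumber $\sim|\varepsilon|^{-1/2}$ destabilize one CW branch for $\varepsilon>0$ and the other for $\varepsilon<0$. This was confirmed by simulations of the Maxwell–Lorentz equations [5], and narrow dispersive pulses on a CW background were later computed [6]. Other studies of nonuniform states concern solitons with dispersion of order one [7], or periodic waves of the integrable dispersionless case $\sigma=\varepsilon=0$ [8]. We know of no earlier result that decides the dispersive stability of the nonuniform waves of the NLCME as $\varepsilon\to0$.

Our aim is to decide it for all travelling waves, and to pass from linear growth rates to the nonlinear dynamics. Short perturbations obey a periodic Zakharov–Shabat system along the characteristics, and they grow when $\varepsilon k^2$ lies in one of its spectral gaps. It is not enough to show that some gap is open, because the sign of $\varepsilon$ selects a half-line. We obtain gaps on both half-lines from the complex poles of the wave.

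Several of the tools are borrowed. Following short waves along rays is a standard method in fluid stability [9], and the competition of transport and dispersion was analyzed for dissipative systems in [10]. Complex-plane methods for spectral gaps appear in [11,12], and the use of a recurrence to exclude closed gaps goes back to Ince [13]. The nonlinear argument follows the scheme of [14], with a shrinking analytic weight like that in [15]. A rigorous failure of a different envelope approximation is given in [16].

Section II describes the travelling waves. Section III treats transport scale perturbations and exhibits a stable nonuniform family. Section IV derives the dispersive instability criterion (Theorem 1), and Section V its nonlinear form (Theorem 2). Section VI discusses the scope of the results.

## II. Travelling waves

A travelling wave (TW) is a nonzero solution $\Phi=(\Phi^+,\Phi^-)$ of the NLCME of one of two forms:

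- $\Phi=e^{i\alpha t}(U,V)(\xi)$, with $\xi=x-ct$ and $U,V$ of period 1. Standing waves have $c=0$.
- $\Phi=e^{imx}(U,V)(\xi)$, with $\xi=t$, $m\in2\pi\mathbb Z$ and $|U|$ periodic. This is the case of infinite speed.

We call the TW *nonuniform* if $|U|$ is not constant. In both cases

$$\begin{aligned}aU'&=i[\alpha_+U-\kappa V-(\sigma|U|^2+|V|^2)U],\\ bV'&=-i[\alpha_-V-\kappa U-(\sigma|V|^2+|U|^2)V],\end{aligned}\tag{3}$$

with $(a,b,\alpha_\pm)=(1+c,1-c,\alpha)$ or $(-1,1,\mp m)$, respectively. The two components are exchanged by the symmetry

$$(U,V,a,b,\alpha_+,\alpha_-)\to(V,U,-b,-a,\alpha_-,\alpha_+).\tag{4}$$

If $a=0$, the first equation makes $\bar UV$ real, so the second makes $|V|$ constant. The first then forces $|U|^2$ to be a root of a fixed polynomial, and the wave is uniform. The case $b=0$ is symmetric. Uniform TW are the CW, with $(|U|,V/U)=(\rho\cos\theta,\tan\theta)$ and $0<|\theta|<\pi/2$, and they can be written with $c=0$. We therefore assume $ab\neq0$.

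System (3) conserves $J=a|U|^2-b|V|^2$ and

$$H=\alpha_+|U|^2+\alpha_-|V|^2-2\kappa\operatorname{Re}(\bar UV)-\tfrac\sigma2(|U|^4+|V|^4)-|UV|^2 .$$

Put $N=a|U|^2$. These two integrals show that $2\kappa\operatorname{Re}(\bar UV)=P(N)$, where $P$ is a real polynomial of the form

$$P(N)=-GN^2+P_1N+P_0,\qquad G=\frac\sigma2\Big(\frac1{a^2}+\frac1{b^2}\Big)+\frac1{ab}.$$

Since $N'=2\kappa\operatorname{Im}(\bar UV)$, we have

$$2\kappa\bar UV=P(N)+iN',\qquad N'^2=\frac{4\kappa^2}{ab}N(N-J)-P(N)^2.\tag{5}$$

Let $T$ be the least period of $N$, or any positive number for a CW. By (5) and uniqueness for (3), a shift by $T$ multiplies $(U,V)$ by a constant phase. In particular, the profile is analytic and bounded in a strip around the real axis.

## III. TW stability: transport scale perturbations

For a perturbation $w$ of $\Phi$, the vector $W=(w^+,\overline{w^+},w^-,\overline{w^-})$ obeys the linearized equation

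$$W_t=\Sigma W_x+i\varepsilon\Theta W_{xx}+BW,\qquad B=\begin{pmatrix}B^+&C^+\\C^-&B^-\end{pmatrix}.\tag{6}$$

Here $\Sigma=\operatorname{diag}(1,1,-1,-1)$, $\Theta=\operatorname{diag}(\Xi,\Xi)$, $\Xi=\operatorname{diag}(1,-1)$, and

$$B^\pm=i\Xi\begin{pmatrix}2\sigma|\Phi^\pm|^2+|\Phi^\mp|^2&\sigma(\Phi^\pm)^2\\ \sigma(\overline{\Phi^\pm})^2&2\sigma|\Phi^\pm|^2+|\Phi^\mp|^2\end{pmatrix}.$$

The blocks $C^\pm$ are polynomials in $\Phi,\bar\Phi$ whose form will not matter. We regard (6) as a complex system, with propagator $S_\varepsilon(t,t_0)$. We use the algebra norms

$$\|f\|_r=\sum_{k\in2\pi\mathbb Z}e^{r|k|}|f_k|,$$

summed over components. For some $r_0>0$, the functions $\Phi$ and $B$ and each of their derivatives are bounded in $\|\cdot\|_{r_0}$, uniformly in time.

Let $\gamma_0$ be the infimum of the rates $\gamma$ for which $\|S_0(t,t_0)\|_{L^2}\le Ce^{\gamma(t-t_0)}$ for all $t\ge t_0\ge0$. Phase invariance gives $\gamma_0\ge0$. We call the TW *NLCME stable* if $\gamma_0=0$. We now construct nonuniform waves with this property.

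Take $\kappa=1$. The linear part of the NLCME is $iD$, where $D$ is self-adjoint with eigenvalues $\pm\Omega_j$, $\Omega_j=(1+4\pi^2j^2)^{1/2}$. The real subspace $V(x)=\overline{U(x)}=U(-x)$ is invariant under $D$ and under the nonlinearity. In this subspace $\Omega_1$ is a simple eigenvalue, with

$$U=e^{2\pi ix}+(\Omega_1-2\pi)e^{-2\pi ix}.$$

Bifurcation from a simple eigenvalue [17] gives a branch of small nonuniform standing waves with $\alpha\to\Omega_1$.

In the rotating frame, (6) with $\varepsilon=0$ reads $Y_t=i\mathcal KY$, where $\Theta\mathcal K$ is self-adjoint. The operator $\mathcal K$ is a small bounded perturbation of a self-adjoint operator $\mathcal K_0$ that commutes with $\Theta$. On the subspaces $\Theta=1$ and $\Theta=-1$, the spectra of $\mathcal K_0$ are $\mathcal S=\{\pm\Omega_j-\Omega_1\}$ and $-\mathcal S$.

Write $\Omega_j=2\pi j+e_j$ for $j\ge0$, so that $e_0=1$ and $0.08>e_1>e_2>\dots>0$. Modulo $2\pi$, a sum of two elements of $\mathcal S$ equals $\pm e_j\pm e_l-2e_1$. This number has modulus less than $\pi$. Its modulus is at least $\Delta=e_1-e_2$ unless both elements are zero. Hence every complex $z$ with $|z|\ge\Delta/2$ is at distance at least $\Delta/2$ from $\mathcal S$ or from $-\mathcal S$.

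Let $(\mathcal K-z)Y=f$ for such a $z$, with $|\operatorname{Im}z|\ge\delta>0$, and split $Y=Y_++Y_-$ according to the sign of $\Theta$. One of the two parts has $L^2$ norm at most $(2/\Delta)(\|f\|+o(1)\|Y\|)$, where $o(1)$ vanishes with the amplitude. The imaginary part of $\langle\Theta f,Y\rangle$ gives

$$\delta\,\big|\|Y_+\|^2-\|Y_-\|^2\big|\le\|f\|\,\|Y\|.$$

Together these imply $\|Y\|\le C_\delta\|f\|$. Since $\mathcal K$ has compact resolvent, this is a resolvent bound.

The spectral subspace of $\mathcal K$ for $|z|<\Delta/2$ has dimension four, and the form $\langle\Theta\cdot,\cdot\rangle$ is nondegenerate on it, as it is for $\mathcal K_0$. This subspace contains the plane spanned by the null vectors coming from $i\Phi$ and $\Phi_x$. The form vanishes on that plane because $\int(|\Phi|^2)_x\,dx=0$, so the plane is its own $\Theta$-orthogonal complement. The range of $\mathcal K$ is $\Theta$-orthogonal to its kernel. Thus $\mathcal K^2=0$ on the subspace, and the only eigenvalue in the disc is $0$.

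The resolvent is therefore bounded on $|\operatorname{Im}z|\ge\delta$ for every $\delta>0$. By the Gearhart–Prüss theorem [18], this rules out exponential growth, and we obtain:

**Proposition.** *For $\kappa=1$, all sufficiently small standing waves on this branch are nonuniform and NLCME stable.*

## IV. TW stability: dispersive scale perturbations

### A. Growth rates

For $W=e^{ik(x+t)}(Z,0)$ with $k$ large and $\varepsilon k^2\approx\Lambda$, the leading part of (6) is

$$Z_t=Z_x+(B^+-i\Lambda\Xi)Z.\tag{7}$$

On a characteristic $x=x_0-t$ we have $\xi=\xi_0-at$. Up to constant phases, $Z=(e^{i\alpha_+t}p,\,e^{-i\alpha_+t}q)$, where

$$-ap'=i(\omega-\Lambda)p+i\sigma U^2q,\qquad -aq'=-i(\omega-\Lambda)q-i\sigma\bar U^2p,\tag{8}$$

and $\omega=2\sigma|U|^2+|V|^2-\alpha_+$. Let $\chi$ be real with $\chi'=\omega/a$. Then $y=(e^{i\chi}p,e^{-i\chi}q)$ solves

$$y'=\begin{pmatrix}i\lambda&Q\\R&-i\lambda\end{pmatrix}y,\qquad \lambda=\frac\Lambda a,\quad Q=-\frac{i\sigma}aU^2e^{2i\chi},\quad R=\bar Q.\tag{9}$$

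We have $Q(\xi+T)=e^{i\psi}Q(\xi)$ for some real $\psi$. The monodromy map $y\mapsto e^{-i\psi\Xi/2}y(\cdot+T)$ acts on the solutions of (9) with matrix

$$\mathcal M(\lambda)=\begin{pmatrix}M_1&M_2\\ \bar M_2&\bar M_1\end{pmatrix},\qquad |M_1|^2-|M_2|^2=1 .$$

By the Riemann–Lebesgue lemma, $\mathcal M=e^{i(\lambda T-\psi/2)\Xi}+o(1)$ as $\lambda\to\pm\infty$.

Let $\Gamma^+(\Lambda)$ be $|a|/T$ times the logarithm of the spectral radius of $\mathcal M$. It is continuous, tends to zero at infinity, and is positive exactly when $|\operatorname{Re}M_1|>1$. Define $\Gamma^-$ for the other component by means of (4), and set

$$\gamma_d=\max\{\Gamma^\pm(\Lambda):\ \varepsilon\Lambda\ge0\}.\tag{10}$$

This number depends on $\varepsilon$ only through its sign. For a CW,

$$\Gamma^+=\operatorname{Re}\sqrt{(\kappa\tan\theta+\Lambda)(2\sigma\rho^2\cos^2\theta-\kappa\tan\theta-\Lambda)},\tag{11}$$

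which is the rate found in [2]. Exchanging $\sin\theta$ and $\cos\theta$ gives $\Gamma^-$.

These exponents are actual growth rates of (6). For waves of the first form, take a Floquet solution $e^{-\tilde\gamma\xi/a}\Pi(\xi)$ of (8), with $\Pi$ of period 1 and $\operatorname{Re}\tilde\gamma=\Gamma^+$, and put $Z=e^{\tilde\gamma t+i\alpha t\Xi}\,\Pi(x-ct)$. For waves of the second form, put $Z=e^{imx\Xi}(p,q)(t)$, where $(p,q)$ is a Floquet solution with exponent $\Gamma^+$.

In both cases $Z$ solves (7), and its $L^2$ norm is bounded below by a positive multiple of $e^{\Gamma^+t}$. After reducing $r_0$ if necessary, $Z$ and its derivatives are $O(e^{\Gamma^+t})$ in $\|\cdot\|_{r_0}$. For $k\in2\pi\mathbb Z$ define

$$W_{\rm app}=e^{ik(x+t)}\Big(Z,\ \frac{C^-Z}{2ik}\Big).\tag{12}$$

The second entry cancels the forcing $C^-Z$ in the lower half of (6). Direct substitution leaves a residual equal to $e^{ik(x+t)}$ times a function whose $\|\cdot\|_{r_0}$ norm is

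$$O\big(|k|^{-1}+|\varepsilon k|+|\varepsilon k^2-\Lambda|\big)\,e^{\Gamma^+t}.\tag{13}$$

If $\varepsilon\Lambda>0$ and $k=\sqrt{\Lambda/\varepsilon}+O(1)$, the prefactor is $O(|\varepsilon|^{1/2})$. By Duhamel's formula, (12) then approximates a true solution of (6) on every bounded time interval. Taking instead $\varepsilon=\Lambda=0$ and $k\to\infty$ shows that

$$\Gamma^\pm(0)\le\gamma_0.\tag{14}$$

We shall prove the following for every nonuniform TW.

> $(*)$ For each sign of $\Lambda$, at least one of the two components has $\mathcal M\ne\pm I$ for all sufficiently large $|\Lambda|$ of that sign.

This implies instability. By the asymptotics of $\mathcal M$, the entry $M_1$ is real along a sequence of values of $\Lambda$ that tends to infinity on the half-line. At these points $(*)$ gives $M_2\neq0$, and hence $|\operatorname{Re}M_1|>1$. Infinitely many of them are separated from one another by points where $|\operatorname{Re}M_1|<1$.

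### B. Waves with $G\neq0$

*The nearest poles.* By (5), $N$ oscillates between two simple roots of a quartic with leading coefficient $-G^2$. If $N_1$ is one of these roots, $1/(N-N_1)$ is an affine function of a Weierstrass function, which may degenerate to a trigonometric one. It has zeros, because $0$ is not a root of the associated cubic. Thus $N$ is meromorphic and has poles.

The poles are simple, with residue $-i\tau/G$ and $\tau=\pm1$. Two poles with the same residue differ by a period, by uniqueness for the second order equation satisfied by $1/(N-N_1)$.

Let $d>0$ be the least height of a pole in the upper half-plane. List the poles on $\operatorname{Im}z=d$ from left to right as $z_j$, $j\in\mathbb Z$. Then $z_{j+n}=z_j+T$ with $n=1$ or $n=2$. If $n=2$, the signs $\tau_j$ alternate.

Choose $d'>0$ so that no pole has height in $(d,d+d']$. Cut the strip $0\le\operatorname{Im}z\le d+d'$ vertically upwards from each $z_j$. Given $N$, system (3) and its conjugate are linear, so $Q$ and $R$ continue holomorphically to the cut strip and keep their quasi-periodicity. Equations (3) and (5) give

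$$\frac{Q'}Q=\frac{N'}N+i\Big(\frac{2\sigma N}{a^2}-\frac{P(N)}N\Big),\qquad QR=\frac{\sigma^2N^2}{a^4}.$$

Set $s=\sigma/(a^2G)\ne0$. Near $z_j$ it follows that

$$Q=(z-z_j)^{\beta_j-1}Q_j(z),\qquad R=(z-z_j)^{-\beta_j-1}R_j(z),\qquad Q_j(z_j)R_j(z_j)=-s^2,\tag{15}$$

where $Q_j,R_j$ are holomorphic and $\beta_j=\tau_j(1+2s)$.

We treat $\lambda\to+\infty$. The limit $\lambda\to-\infty$ reduces to this one by exchanging $y_1$ and $y_2$, which exchanges $Q$ and $R$. Both limits are thus covered by taking

$$\beta_j=\operatorname{sgn}(\lambda)\,\tau_j(1+2s).\tag{16}$$

*Solutions between the poles.* Write $y=(e^{i\lambda z}f,e^{-i\lambda z}g)$, so that

$$f'=Qe^{-2i\lambda z}g,\qquad g'=Re^{2i\lambda z}f.$$

Let $y^{(j)}$ be the solution with $(f,g)=(1,0)$ at the point $z_j^*=\frac12(z_j+z_{j+1})+id'$.

Consider the segment descending from $z_j^*$ to either adjacent pole. Let $\beta$ be the exponent of that pole and $r$ the distance to it. The factor $|e^{2i\lambda z}|$ decays exponentially up the segment. Integrating from $z_j^*$ and using (15), we get for $\lambda r\ge1$

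$$|e^{-2i\lambda z}g|\le C\frac{r^{-\beta-1}}\lambda\sup|f|,\qquad |f-1|\le\frac C{\lambda r}\sup|f|,\tag{17}$$

where the supremum is over the part of the segment already traversed. Hence $\sup|f|\le2$ when $\lambda r$ exceeds a fixed constant.

Near $z_j$, set $\beta=\beta_j$ and

$$\zeta=2\lambda(z-z_j),\qquad g=R_j(z_j)e^{2i\lambda z_j}(2\lambda)^{\beta}\hat g .$$

On compact subsets of the cut plane $-3\pi/2<\arg\zeta<\pi/2$, the coefficients converge to those of the system

$$f_\zeta=-s^2\zeta^{\beta-1}e^{-i\zeta}\hat g,\qquad \hat g_\zeta=\zeta^{-\beta-1}e^{i\zeta}f.$$

Eliminating $\hat g$ gives

$$f_{\zeta\zeta}+\Big(i-\frac{\beta-1}\zeta\Big)f_\zeta+\frac{s^2}{\zeta^2}f=0.\tag{18}$$

By the theory of irregular singular points of rank one [19, Ch. 7], (18) has a solution $F\sim\sum_{l\ge0}F_l\zeta^{-l}$, uniformly in closed subsectors of $-\pi<\arg\zeta<2\pi$. Its coefficients satisfy

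$$F_0=1,\qquad i(l+1)F_{l+1}=(l^2+\beta l+s^2)F_l.\tag{19}$$

A second solution behaves like $\zeta^{\beta-1}e^{-i\zeta}$ and is unbounded on each ray in the open upper half-plane.

By (17), the rescaled data of $y^{(j)}$ and $y^{(j-1)}$ are bounded at fixed points of their respective segments, so subsequences converge. Again by (17), each limit has $f\to1$ along its ray. This identifies the limits uniquely. They are $F(\zeta)$ for $y^{(j)}$ and $F(\zeta e^{2\pi i})$ for $y^{(j-1)}$.

Suppose these two functions are proportional. Both tend to 1 along $\arg\zeta=-\pi/2$, so they are equal. Then $F$ is single valued and bounded at infinity, and its series converges. By (19) and the ratio test, this is possible only if the series terminates. The two limits are therefore independent whenever

$$l^2+\beta_jl+s^2\neq0\qquad\text{for }l=0,1,2,\dots\tag{20}$$

The Wronskian $\mathcal W_j=\det(y^{(j-1)},y^{(j)})$ does not depend on $z$. Evaluating it at a fixed value of $\zeta$ gives

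$$|\mathcal W_j|=e^{-2\lambda d}\lambda^{\beta_j}\big(\mathcal C_j+o(1)\big),\qquad \mathcal C_j\geq 0,\quad \mathcal C_j>0\ \text{ if (20) holds}.\tag{21}$$

*Closed gaps are impossible.* By the normalization at $z_j^*$, the monodromy map sends $y^{(j+n)}$ to a unimodular multiple of $y^{(j)}$. If $\mathcal M=\pm I$, then $y^{(j+n)}$ is itself such a multiple. This forces

$$\mathcal W_1=0\quad(n=1),\qquad |\mathcal W_1|=|\mathcal W_2|\quad(n=2).\tag{22}$$

We are free to use either component. Under (4), $N$ becomes $J-N$ and $G$ is unchanged. The poles stay in place, each $\tau_j$ changes sign, $\lambda$ becomes $-\Lambda/b$, and $s$ becomes $\sigma/(b^2G)$. There are three cases.

1. *$n=2$.* Both components have $s=-\frac12$ only if $a=-b$ and $\sigma=\frac13$. By (2) we can choose a component with $1+2s\ne0$, so that $\beta_1=-\beta_2\ne0$. The positive exponent satisfies (20). By (21), its Wronskian is strictly larger in modulus than the other for large $\lambda$.

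2. *$n=1$ and $ab<0$.* The sign $\operatorname{sgn}(\lambda)\tau_1$ is opposite for the two components. One of them therefore has $\beta_1=1+2s$. The expression in (20) is then $(l+s)^2+l>0$, so $\mathcal W_1\ne0$ for large $\lambda$.

3. *$n=1$ and $ab>0$.* Choose the component for which $a^2\ge b^2$. Then $0<s\le\sigma/(1+\sigma)<2-\sqrt2$. The expression in (20) is either $(l+s)^2+l$ or $(l-s)^2-l$. The first is positive. The second vanishes only for $s=l\pm\sqrt l$, and no such number lies in $(0,2-\sqrt2)$. Again $\mathcal W_1\neq0$ for large $\lambda$.

In each case (22) fails for all large $\lambda$, which proves $(*)$ when $G\ne0$.

### C. Waves with $G=0$

This case occurs at $c^2=3$ when $\sigma=\frac12$. The function $N$ has no poles, so a different argument is needed.

When $G=0$, the nonlinear phase rates of $U$ and $V$ in (3) both equal $-(\sigma/a^2+1/ab)N$ up to constants. Removing this common phase leaves a linear system with constant coefficients. It conserves $J$, which is a definite form because $ab<0$. Hence

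$$U=e^{i\varphi}u,\qquad u=E_1e^{i\nu\xi/2}+E_2e^{-i\nu\xi/2},\qquad \varphi'=\text{const}-\Big(\frac\sigma{a^2}+\frac1{ab}\Big)N,$$

with $\nu=2\pi/T$. Nonuniformity gives $E_1E_2\ne0$. Replacing $(p,q)$ by $(e^{i\varphi}p,e^{-i\varphi}q)$ turns (8) into

$$p'=i\ell p-ihuX,\qquad q'=-i\ell q+ih\bar uX,\qquad X=\bar up+uq,$$

where $h=\sigma/a$ and $\ell=\Lambda/a+\text{const}$.

Suppose that $\ell\neq0$ and $\mathcal M=\pm I$. Every solution then has a Fourier series in $e^{ij\nu\xi}$, with $j$ in one fixed lattice, either $\mathbb Z$ or $\mathbb Z+\frac12$. The coefficients satisfy

$$\begin{aligned}(j\nu-\ell)p_j&=-h(E_1X_{j-1/2}+E_2X_{j+1/2}),\\ (j\nu+\ell)q_j&=h(\bar E_2X_{j-1/2}+\bar E_1X_{j+1/2}).\end{aligned}\tag{23}$$

Define $Y_{j-1/2}=\bar E_1p_j+E_2q_j$. The definition of $X$ gives $X_{j+1/2}-Y_{j+1/2}=\bar E_2p_j+E_1q_j$.

For two independent solutions write $X\wedge Y=X^{(1)}Y^{(2)}-X^{(2)}Y^{(1)}$. Take the wedge of the first line of (23) with $p_j$, and of the second with $q_j$. The left sides vanish, and the two resulting relations give

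$$E_1\bar E_2\,(X\wedge Y)_{j-1/2}=\bar E_1E_2\,(X\wedge Y)_{j+1/2}.$$

Thus $|X\wedge Y|$ is independent of the index. It is zero because Fourier coefficients decay. Some nonzero solution therefore has $X_{j+1/2}=Y_{j+1/2}=0$ for some $j$.

For this solution $\bar E_2p_j+E_1q_j=0$. Adding the two lines of (23) with weights $\bar E_2$ and $E_1$ gives $\ell(\bar E_2p_j-E_1q_j)=0$. Hence $p_j=q_j=0$, and then $X_{j-1/2}=Y_{j-1/2}=0$. The same argument with weights $\bar E_1$ and $E_2$ propagates the zeros to higher indices. The solution vanishes identically, a contradiction. This completes the proof of $(*)$.

Together with (11), we have obtained a complete criterion.

**Theorem 1.** *Assume (2), and fix either sign of $\varepsilon$. For every nonuniform TW, at least one of $\Gamma^+,\Gamma^-$ is positive on infinitely many separate bands of the half-line $\varepsilon\Lambda>0$. In particular $\gamma_d>0$. The only TW with $\gamma_d=0$ are the following CW:*

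- *for $\varepsilon<0$, those with $\theta<0$;*
- *for $\varepsilon>0$, those with $2\sigma\rho^2\cos^2\theta\le\kappa\tan\theta$ and $2\sigma\rho^2\sin^2\theta\le\kappa\cot\theta$.*

## V. TW stability: nonlinear evolution

### A. Bounds uniform in $\varepsilon$

The frequencies $k-\varepsilon k^2$ of $w^+$ and $-k+\varepsilon k^2$ of $\overline{w^-}$ coincide at $k=1/\varepsilon$. This resonance lies outside the range of the envelope description, and we control it with a shrinking analytic weight. Put $\mu=|\varepsilon|^{1/2}$ and

$$r_1(t)=\mu-\mu^{3/2}t,\qquad r_2(t)=\mu^{1/2}-\mu^{3/4}t,\qquad 0\le t\le\mu^{-1/8}.$$

For small $\mu$ we have $0<r_1\le r_2$. We claim that, for small $\varepsilon$,

$$\|S_\varepsilon(t,t_0)W\|_{r_j(t)}\le Ce^{\gamma'(t-t_0)}\|W\|_{r_j(t_0)}.\tag{24}$$

Here $\gamma'$ is any number larger than $\max(\gamma_0,\gamma_d)$ if $j=1$, and any number larger than $\gamma_0$ if $j=2$. The constant $C$ depends on $\gamma'$ but not on $\varepsilon$.

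It suffices to find a time step $L$ over which the operator norm is at most $e^{\gamma'L}$, and then to iterate. Since the norms are weighted $\ell^1$ norms, it also suffices to test data $e^{ikx}\mathbf e$, with $\mathbf e$ a coordinate vector.

Write the corresponding solution as $e^{ikx}Z$. The constant coefficient part of (6) is an isometry in each of our norms. Thus $\|Z\|_{r_0}\le e^{C_0L}$ during the step, uniformly in $k,\varepsilon,t_0$. The amplification over the step is at most

$$e^{-|r_j'|L|k|}\big(\|Z(t_0+L)\|_0+o(1)\big),\tag{25}$$

where $o(1)$ refers to $\varepsilon\to0$ at fixed $L$. The first factor tends to zero if $|k|\ge\mu^{-7/4}$ for $j=1$, or if $|k|\ge\mu^{-7/8}$ for $j=2$.

For the remaining wavenumbers $\varepsilon k=o(1)$. Up to an error $o(1)$ in $\|\cdot\|_0$, we may then replace $Z$ by the solution of

$$Z_t=\Sigma(ik+\partial_x)Z-i\Lambda\Theta Z+BZ,\qquad\Lambda=\varepsilon k^2.\tag{26}$$

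Let $K$ be a large constant, to be chosen, and distinguish two cases.

* *Either $j=2$, or $j=1$ and $|k|\le K$.* Then $\Lambda=o(1)$, and that term may be dropped as well. The remaining propagator is $e^{-ikx}S_0e^{ikx}$.

* *$j=1$ and $|k|>K$.* Factor $e^{i(k\Sigma-\Lambda\Theta)(t-t_0)}$ out of $Z$. The new unknown has uniformly bounded first derivatives in $x$ and $t$. The entries of $C^\pm$ now oscillate with frequencies of modulus at least $2|k|-2|\Lambda|\ge|k|$. Integrate by parts once in Duhamel's formula for $\Sigma\partial_x$ and apply Gronwall's inequality. This shows that dropping $C^\pm$ changes $Z$ by at most $C(L)/K$ in $\|\cdot\|_0$. What remains is (7) and its counterpart for the other component, up to scalar phases.

Choose $\gamma''<\gamma'$ still above the relevant threshold. In both cases the reduced propagator has $L^2$ norm at most $C_1e^{\gamma''(t-t_0)}$, with $C_1$ independent of $k,\Lambda,L$. In the first case this is the definition of $\gamma_0$. In the second, $\mathcal M$ is bounded uniformly in $\lambda$. Triangularization then bounds $\|\mathcal M^{\pm l}\|$ by $Cl$ times the $l$th power of the spectral radius.

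Differentiate the reduced equation in $x$. Then $Z_x$ solves the same equation, with zero initial data and a forcing bounded by $C|Z|$. Therefore

$$\|Z(t_0+L)\|_0\le C\|Z(t_0+L)\|_{H^1}\le C_2(1+L)e^{\gamma''L}.$$

Choose first $L$ large, then $K$ large, and finally $\varepsilon$ small. This makes (25) at most $e^{\gamma'L}$ and proves (24). The same $H^1$ estimate gives (24) for $S_0$ in the norm $\|\cdot\|_0$, for every $\gamma'>\gamma_0$.

### B. Growth to finite amplitude

Assume $\gamma_0<\gamma_d$. Fix $M>0$ with $M\gamma_0<\gamma_d$, put $\eta=|\varepsilon|^M$, and consider times $t\le\gamma_d^{-1}\log(1/\eta)$. Our norms are algebra norms, and the free evolution does not increase them. Solutions of (1) therefore exist as long as these norms stay bounded.

Let $\tilde A$ solve (1) with $\tilde A(0)=\Phi(0)$. The difference $\tilde A-\Phi$ obeys (6), with forcing $i\varepsilon\Phi_{xx}$ and terms that are at least quadratic. Choose $\gamma'>\gamma_0$ with $M\gamma'<\gamma_d$. By (24) with $j=2$ and a continuity argument,

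$$\|\tilde A-\Phi\|_{r_2(t)}\le C|\varepsilon|e^{\gamma't}\le C\mu^{\delta_1}\tag{27}$$

for some $\delta_1\in(0,1]$.

By (14), the maximum in (10) is attained at some $\Lambda_*\neq0$. By symmetry we may assume that it is attained by $\Gamma^+$. Let $k_\varepsilon$ be the point of $2\pi\mathbb Z$ nearest to $\sqrt{\Lambda_*/\varepsilon}$.

Add to (12) its image under $(W_1,W_2,W_3,W_4)\mapsto(\bar W_2,\bar W_1,\bar W_4,\bar W_3)$, which is a symmetry of (6). The result is a physical perturbation $w_{\rm app}$, with

$$w^+_{\rm app}=e^{ik_\varepsilon(x+t)}Z_1+e^{-ik_\varepsilon(x+t)}\bar Z_2 .$$

Since $\mu k_\varepsilon$ is bounded, $\|w_{\rm app}\|_{r_1(t)}\le Ce^{\gamma_dt}$. By (13), its residual in the same norm is $O(\mu e^{\gamma_dt})$. Let $\mathcal P_\varepsilon$ be the projection onto wavenumbers with $k_\varepsilon/2\le|k|\le2k_\varepsilon$. The analyticity of $Z$ gives $\|\mathcal P_\varepsilon w_{\rm app}\|_{L^2}\ge c_1e^{\gamma_dt}$ for some $c_1>0$.

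Now solve (1) with initial data $\Phi(0)+\eta w_{\rm app}(0)$, and write the solution as

$$A=\tilde A+\eta w_{\rm app}+v.$$

As long as $\|v\|_{r_1(t)}\le\eta e^{\gamma_dt}\le1$, the remainder $v$ obeys (6) with zero initial data and a forcing bounded by

$$C_M\,\mu^{\delta_1}\eta e^{\gamma_dt}+C\eta^2e^{2\gamma_dt}.$$

The first term collects the residual and the effect of (27), and the second is the nonlinearity.

Apply (24) with $j=1$ to each term separately. For the first, take $\gamma'$ so close to $\gamma_d$ that $e^{(\gamma'-\gamma_d)t}\le\mu^{-\delta_1/2}$ on our time interval. For the second, take $\gamma'=\frac32\gamma_d$. We obtain

$$\|v\|_{r_1(t)}\le\big(o(1)+C_3\,\eta e^{\gamma_dt}\big)\,\eta e^{\gamma_dt},$$

with $C_3$ independent of $M$ and $\varepsilon$.

Fix $\delta\le1$ with $C_3\delta\le\frac14\min(1,c_1)$. For small $\varepsilon$, the assumed bound on $v$ persists up to the time $t_\varepsilon=\gamma_d^{-1}\log(\delta/\eta)$. By (27) and the smoothness of $\Phi$, we have $\mathcal P_\varepsilon\tilde A=o(1)$. Hence

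$$\|\mathcal P_\varepsilon A(t_\varepsilon)\|_{L^2}\ge c_1\delta/2.$$

Finally, solve the NLCME with the same perturbed data. Take $\gamma_0<\gamma'<\gamma_d$ in the bound for $S_0$. The same continuity argument keeps this solution within $C\eta e^{\gamma't}=o(1)$ of $\Phi$ up to time $t_\varepsilon$. We have proved:

**Theorem 2.** *Fix the sign of $\varepsilon$, and let $\Phi$ be a TW with $\gamma_0<\gamma_d$. There is a constant $\delta_0>0$ with the following property. For every $M>0$ with $M\gamma_0<\gamma_d$ and all sufficiently small $\varepsilon$, there are an analytic perturbation $w_\varepsilon$ with $\|w_\varepsilon\|_\infty\le C|\varepsilon|^M$ and a time*

$$t_\varepsilon=\frac M{\gamma_d}\log\frac1{|\varepsilon|}+O(1)$$

*such that:*

1. *The NLCMEd solution with data $\Phi(0)$ and the NLCME solution with data $\Phi(0)+w_\varepsilon$ both stay uniformly within $o(1)$ of $\Phi$ on $[0,t_\varepsilon]$.*
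2. *At time $t_\varepsilon$, the NLCMEd solution with data $\Phi(0)+w_\varepsilon$ has $L^2$ norm at least $\delta_0$ in the wavenumbers $k_\varepsilon/2\le|k|\le2k_\varepsilon$, where $k_\varepsilon=\sqrt{\Lambda_*/\varepsilon}+O(1)$.*

*By Theorem 1, this applies to every nonuniform NLCME stable TW, for both signs of $\varepsilon$ and every $M>0$.*

## VI. Discussion and conclusions

The criterion of [2] leaves a family of dispersively stable CW for each sign of $\varepsilon$. Theorem 1 shows that no other travelling wave joins them. A nonuniform TW is therefore either linearly unstable for the NLCME already, or it is nonlinearly destabilized by an arbitrarily small dispersion of either sign. The standing waves of Section III show that the second alternative occurs.

Theorem 2 also applies to the NLCME stable CW that were found to be dispersively unstable in [2], and it turns that linear prediction into a nonlinear theorem. The departure from the wave consists of short scales, so no translation or phase shift can remove it. Since $t_\varepsilon\to\infty$, there is no conflict with the justification of the NLCME on bounded time intervals [3]. There is none with the stable pulses of [6] either, because those narrow as $\varepsilon\to0$ and are not TW of the NLCME.

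The results have three limitations. First, they concern the envelope system (1), and we have not transferred them to the Maxwell–Lorentz equations. Second, they depend on recirculation around the ring. They cover periodic waves arbitrarily close to a gap soliton, but not a single soliton in an infinite fiber, which a short wave crosses only once. Third, although $\gamma_d$ does not depend on $\varepsilon$, we give no lower bound for it that is uniform over all waves. For a weakly modulated wave the instability may be slow, and its rate is given by the $2\times2$ Floquet problem (9).
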